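# The hexagonal cellular network is exactly optimal under strong shadowing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hexagonal pattern of base stations is routinely treated as the best cellular layout, and the Poisson pattern as a pessimistic one. Błaszczyszyn, Karray and Keeler showed that a typical user cannot tell the two apart in the limit of strong log-normal shadowing. We prove that, before this limit is reached, the hexagonal layout is strictly the best. For every path-loss exponent $\beta>2$, positive noise and all sufficiently large shadowing variances $\sigma^2$, it is the unique maximizer of the SINR coverage probability under Rayleigh fading among all stationary networks of the same density. The proof extracts a planar Coulomb energy from the coverage probability and uses the recently established universal optimality of the triangular lattice. In the second part we find the exact asymptotic error of the Poisson approximation. Every periodic network beats the Poisson one by the same explicit multiple of $\sigma^{-1}e^{-\sigma^2/\beta^2}$, and the next term ranks layouts by their renormalized Coulomb energy.

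## I. Introduction

Two layouts serve as references in the analysis of cellular networks. The Poisson layout gives formulas for the distribution of the signal-to-interference-and-noise ratio (SINR). The hexagonal layout is believed to give the best coverage that planning can achieve. This belief is hard to prove because the SINR is a nonlinear function of the positions of all the stations. It is neither a sum over cells nor a sum over pairs.

Błaszczyszyn, Karray and Keeler [1] proved that, as log-normal shadowing grows, the propagation losses of any homogeneous network converge to those of a Poisson network. Their theorem leaves open how large the Poisson error is, what sign it has, and which layout is best.

We answer these questions for strong shadowing. Our main result is that *beyond a finite level of shadowing, the hexagonal network has strictly larger coverage probability than every other stationary network of the same density*. That level does not depend on the competitor, which need not be periodic or ergodic and may contain arbitrary clusters and holes.

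The mechanism is as follows. Under strong shadowing, a station at a moderate distance $r$ delivers a significant signal with probability proportional to $1/r$, whatever the path-loss exponent. In the plane, the convolution of $1/r$ with itself is a logarithm, up to an additive constant. Stations therefore interact like Coulomb charges. This interaction is exponentially weak, so every other effect must be shown either to have the right sign or to be small *relative to the defects of the competitor*.

The same analysis gives the leading term of the Poisson error for periodic networks. It shows that the Poisson formula is eventually a strict lower bound for each of them.

*Related work.* The use of hexagonal and Poisson systems as upper and lower benchmarks goes back to Brown [2]. The optimality of the grid is asserted in [3, Sec. V] and [4]; we know of no published proof. The limit theorem of [1] was extended in [5]–[7]. The error bounds in [6], [7] do not give the sign of the error or compare layouts. Our treatment of fading follows [8]. For perturbed lattices, coverage was related to a lattice energy in [9].

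Universal optimality of the triangular lattice for *pair* energies was conjectured in [10] and proved in the preprint [11]. Uniqueness among periodic patterns is shown in [12], and rigidity estimates for the Coulomb energy on tori are announced in [13]. The renormalized energy comes from [14], and its reduction to Gaussian energies from [15]. Our Voronoi cell estimates follow the method of Fejes Tóth [16] and the crystallization arguments of [17], [18].

Section II sets up the model, and Section III states the optimality theorem. Section IV gives the comparison with the Poisson model. The two theorems are proved in Appendices A and B.

## II. Stationary network model

The base stations form a simple stationary point process $\Phi=\{X_i\}$ on $\mathbb R^2$ with intensity $\lambda\in(0,\infty)$. The typical user is at the origin. As in [1], the propagation losses are
$$L_i=\frac{(K(\sigma)|X_i|)^\beta}{S_i},\qquad S_i=e^{-\sigma^2/2+\sigma Z_i},\qquad K(\sigma)=Ke^{-\sigma^2(\beta-2)/(2\beta^2)},$$
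where $K>0$, $\beta>2$ and the $Z_i$ are independent standard normal variables. The user is served by the station $*$ with the smallest loss $L$. With noise power $N\ge0$,
$$\mathrm{SINR}=\frac{F_*/L}{N+\sum_{j\ne *}F_j/L_j}.$$
The fading $F_*$ is exponential with mean one. The $F_j$ are identically distributed and positive, with finite mean and Laplace transform $\mathcal L$. All these variables are independent of each other and of $\Phi$. The *coverage probability* at threshold $t>0$ is
$$\mathcal C(\Phi)=\mathbf P\{\mathrm{SINR}>t\}=\mathbf E\Big[e^{-tNL}\prod_{j\ne *}\mathcal L(tL/L_j)\Big].\tag{1}$$
An empty network covers nobody. Exponential $F_j$ give the usual Rayleigh model. For $F_j\equiv1$, (1) is the Laplace transform of the reciprocal of the SINR studied in [1].

### A. Mapping of the coverage probability to two shot-noise sums

Let $G$ and $g$ be the standard normal distribution function and density, and let $\bar G=1-G$. Put $\tau=\sigma/\beta$. Then $L_i=(Ke^{Y_i})^\beta$, where $Y_i=\log|X_i|+\tau^2-\tau Z_i$. For a station at $x$, the distribution function and density of $Y$ are
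$$\nu_s(x)=\bar G\Big(\tau+\frac{\log|x|-s}{\tau}\Big),\qquad f_s=\partial_s\nu_s .$$
Let $T\ge0$ have the law $\mathbf P\{T\le y\}=\mathcal L(te^{-\beta y})$, $y\ge0$. The function $\varphi(\theta)=\mathbf Ee^{\theta T}$ is finite and strictly increasing for $\theta<\beta$. Define
$$b_s=\mathbf E\nu_{s+T},\qquad v_s=-\log(1-b_s),\qquad c_s=\frac{f_s-\partial_sb_s/\varphi(2)}{1-b_s},$$
$$w(s)=\exp(-tNK^\beta e^{\beta s}),\qquad \gamma_s=-\frac{w'(s)}{\varphi(2)w(s)} .$$

**Lemma 1.** *Let $V_s=\sum_iv_s(X_i)$ and $W_s=\sum_ic_s(X_i)$. If $N>0$, or if $\Phi$ is almost surely nonempty, then*
$$\mathcal C(\Phi)=\frac1{\varphi(2)}-\int_{\mathbb R}w(s)\,\mathbf E\big[(\gamma_s-W_s)e^{-V_s}\big]\,ds.\tag{2}$$

*Proof.* Condition on $\Phi$ and integrate over the value $s$ of $Y_*$. Every other station contributes the factor $\mathbf E[\mathbf 1\{Y_j>s\}\mathcal L(te^{\beta(s-Y_j)})]=1-b_s(X_j)$. Hence
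$$\mathcal C(\Phi)=\mathbf E\int w\sum_i\frac{f_s(X_i)}{1-b_s(X_i)}\,e^{-V_s}ds=\mathbf E\int w\Big(W_s+\frac{\partial_sV_s}{\varphi(2)}\Big)e^{-V_s}ds .$$
Integrate the second term by parts. ∎

**Remark 2.** We have $\int\nu_s=\pi e^{2s}$, $\int b_s=\pi\varphi(2)e^{2s}$ and $\int c_s(1-b_s)=0$. For a Poisson network, Mecke's formula gives
$$\mathcal C_{\rm Poi}=\frac1{\varphi(2)}-\int w\,\gamma_s\,e^{-\pi\lambda\varphi(2)e^{2s}}ds.\tag{3}$$
This does not depend on $\sigma$, in agreement with [1].

## III. Optimality under log-normal shadowing

### A. The hexagonal network

Let $H$ be the triangular lattice of density $\lambda$, whose cells are regular hexagons. As a network, it is made stationary by a uniform random shift. We use the following result once, in Lemma 12. It is the Gaussian case, rescaled, of [11, Theorem 1.1]. That preprint is computer-assisted, and its authors report a Lean formalization of the statement.

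**Theorem 3 ([11]).** *Let $B_r$ be the disc of radius $r$ about the origin. Let $\phi\subset\mathbb R^2$ be locally finite, with $\phi(B_r)/(\pi r^2)\to\lambda$. For every $\alpha>0$,*
$$\liminf_{r\to\infty}\frac1{\phi(B_r)}\sum_{x\ne y\in\phi\cap B_r}e^{-\alpha|x-y|^2}\ \ge\sum_{y\in H\setminus\{0\}}e^{-\alpha|y|^2}.$$

### B. Main result

**Theorem 4.** *Fix $\beta>2$, positive $\lambda,K,N$, the fading law $\mathcal L$, and $0<t_1\le t_2<\infty$. There is $\sigma_0<\infty$ such that, for all $\sigma\ge\sigma_0$, all $t\in[t_1,t_2]$ and every simple stationary point process $\Phi$ of intensity $\lambda$,*
$$\mathcal C(\Phi)\le\mathcal C(H).$$
*Equality holds if and only if $\Phi$ is almost surely a rotated and translated copy of $H$.*

The proof is in Appendix A.

**Remark 5.** Suppose the link rate is a nondecreasing function of the SINR that is constant below $t_1$ and above $t_2$, as with a finite table of modulation and coding schemes. Integrating over $t$ shows that $H$ maximizes the mean spectral efficiency. It therefore also maximizes the mean energy efficiency at the given transmit power.

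**Remark 6.** The proof is quantitative in $\Phi$. By (19), the loss of coverage is at least a constant times $\sigma^{-2}e^{-\sigma^2/\beta^2}$ times a defect density, which counts irregular cells and the squared distortion of the others. The proof gives no numerical value for $\sigma_0$.

## IV. Poisson model revisited

We now compare periodic networks with the Poisson model, and allow $N=0$. Let $\Phi$ be a uniformly shifted periodic pattern, with points $x_1,\dots,x_n$ on its torus $\mathbb T$. Let $\mathsf G$ be the mean-zero solution of $-\Delta\mathsf G=2\pi(\delta_0-1/|\mathbb T|)$. Up to normalization, the renormalized Coulomb energy of [14] is
$$\mathcal W(\Phi)=\frac1n\sum_{i\ne j}\mathsf G(x_i-x_j)+\lim_{x\to0}\big(\mathsf G(x)+\log|x|\big).$$
Put $a=\varphi(1)/\varphi(2)\in(0,1)$ and
$$\kappa=\lambda\int w(s)\,e^{2s-\pi\lambda\varphi(2)e^{2s}}\Big[\tfrac12\gamma_s\varphi(1)^2+(1-a)\varphi(1)\Big]ds>0.\tag{4}$$

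**Theorem 7.** *Let $N\ge0$ and $t>0$, and let $\Phi,\Phi'$ be periodic networks of density $\lambda$. As $\tau=\sigma/\beta\to\infty$,*
$$\mathcal C(\Phi)-\mathcal C_{\rm Poi}\sim\frac{\sqrt\pi}{2}\,\kappa\,\frac{e^{-\tau^2}}{\tau},\tag{5}$$
$$\mathcal C(\Phi)-\mathcal C(\Phi')=\kappa\,\frac{e^{-\tau^2}}{\tau^2}\big(\mathcal W(\Phi')-\mathcal W(\Phi)+o(1)\big).\tag{6}$$
*Moreover, Theorem 4 remains true for $N=0$ if $\Phi$ ranges over the periodic networks with a given lattice of periods.*

The proof is in Appendix B. Formulas (5) and (6) do not use Theorem 3.

**Remark 8.** Without noise, $\kappa=a(1-a)/(2\pi)$, and the gain over the Poisson model is asymptotic to
$$\frac{a(1-a)}{4\sqrt\pi}\,\frac\beta\sigma\,e^{-\sigma^2/\beta^2}.$$
All periodic layouts share this gain. The choice among them matters only at relative order $1/\sigma$.

## Conclusions

Under sufficiently strong log-normal shadowing, the hexagonal network is the unique best stationary layout for every path-loss exponent above two. The Poisson model underestimates the coverage of each periodic layout by an explicit, exponentially small amount.

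Three things are not proved here. We do not show that $\sigma_0$ lies in the range met in practice. We do not obtain one $\sigma_0$ for all thresholds in $(0,\infty)$. Without noise, we treat only periodic competitors.

## Appendix

### A. Proof of Theorem 4

Changing the unit of length only changes $K$, so we take $\lambda=2/\sqrt3$. Then $H$ has spacing one. Throughout, $\tau$ is large. Constants $C,c>0$ may change from line to line, and do not depend on $\tau$, $s$, $\Phi$ or $t\in[t_1,t_2]$. Terms $o(1)$ refer to $\tau\to\infty$ and are uniform in $\Phi$ and $t$. Put
$$p=g(\tau)/\tau,\qquad \Lambda_s=C(1+|s|)^Ce^{s+Cs_+^2}.$$
Factors $1+\gamma_s$ and $1+\Lambda_s$ are absorbed into $\Lambda_s$. Since $N>0$, we have $\int w\Lambda_s\,ds<\infty$.

We write $\hat k(\omega)=\int k(x)e^{-i\omega\cdot x}dx$. Fix a smooth, radial, nonincreasing function $\chi$, equal to $1$ on $B_{1/2}$ and to $0$ outside $B_1$. Define $\psi$ by $\hat\psi(\omega)=\chi(R\omega)$. The number $R\ge2$ is fixed at the end of the proof. Constants may depend on $R$ unless we say otherwise.

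#### 1) The kernels

**Lemma 9.** *Let $k_s=(v_s,c_s)$.*

*(a) $|k_s(x)|\le C\min\{pe^s/|x|,\ p^{5/6}(e^s/|x|)^{3/5}\}$ and $\|k_s\|_2^2\le C\tau p^2e^{2s}$.*

*(b) $|c_s|+|x||\nabla v_s|\le C_0v_s$ for a constant $C_0\ge1$. Also $c_s(x)\ge0$ if $|x|\le e^{s+\tau^2}$.*

*(c) For fixed $\varepsilon>0$ and $j\ge0$, $|\nabla^jk_s|\le p\Lambda_s|x|^{-1-j}$ on $|x|\ge\varepsilon$. Moreover, $k_s/p\to(\varphi(1),1-a)\,e^s/|x|$ with all derivatives, locally uniformly in $s$ and $x\ne0$.*

*Proof.* Put $u=\log|x|-s$ and $z=\tau+u/\tau$. Then
$$f_s=pe^{-u-u^2/2\tau^2},\qquad f_{s+y}\le e^{yz/\tau}f_s,\qquad b_s=\nu_s+\int_0^\infty f_{s+y}\mathbf P\{T>y\}dy.\tag{7}$$
The first formula gives $f_s/p\to e^s/|x|$. It also gives the bounds of (a) and (c) for $f_s$, with $Ce^s$ in place of $\Lambda_s$. For the exponent $3/5$, use $pe^{2\tau^2/25}\le p^{5/6}$. These bounds pass to $\nu_s=\int_{-\infty}^sf_y\,dy$, to $b_s$ and to $\partial_sb_s=\mathbf Ef_{s+T}$, and the limits follow by dominated convergence. Next,
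$$\mathbf P\{T=0\}\,G(z)\le1-b_s\le G(z).$$
This proves (a) where $z\ge0$. It proves (c) because $1/G(z)\le Ce^{Cs_+^2}$ on $|x|\ge\varepsilon$.

Note that $|x||\nabla v_s|=\partial_sv_s$. Where $z<0$ we have $\partial_sb_s\le f_s$, so $|c_s|+\partial_sv_s\le C(1+|z|)$, while $v_s\asymp1+z^2$. Since $e^{-u}=e^{\tau^2+\tau|z|}$ there, (a) and the first part of (b) hold in that region.

Where $z\ge0$, the last formula of (7) gives $f_s\le Cb_s$. To see this, use $\nu_s\ge\bar G(1)$ if $z\le1$, and $f_{s+y}\ge f_s$ for $0\le y\le1$ if $z\ge1$. By convexity of $\mathcal L$, the density of $T$ at $y>0$ is at most $\beta\mathbf P\{T>y\}$. Thus $\partial_sb_s\le f_s+\beta b_s$, which completes the first part of (b). Finally, (7) gives $\partial_sb_s\le\varphi(2)f_s$ when $z\le2\tau$. ∎

Split $k_s$ into a low-frequency part $k^l=\psi*k_s$ and a near part $k^n=k_s-k^l$. Then $\int k^n=0$. The function $\psi$ is Schwartz and its higher moments vanish. Use Taylor's formula in the disc of radius $|x|/2$ about $x$, and Lemma 9(a) outside it. For all $i,j$ this gives
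$$|\nabla^jk^l(x)|\le \frac{p\Lambda_s}{1+|x|},\qquad |\nabla^jk^n(x)|\le p\Lambda_s|x|^{-i}\quad(|x|\ge\varepsilon\text{ in the second bound}).\tag{8}$$
By the same argument, convolving $k_s$ with a Schwartz function whose spectrum lies in an annulus gives a Schwartz function with seminorms at most $p\Lambda_s$. Since $\psi-\psi*\psi$ is a convolution of two such functions, the components of $k^n*k^l$ have Schwartz seminorms at most $p^2\Lambda_s$.

For a radial function $m$, let $\|m\|$ be the infimum of the total variations of the radial signed measures whose Fourier transform equals $m$ on $B_1$. This is a Banach algebra norm. Put
$$\Omega(\omega)=\bar G\Big(\tau+\frac{\log|\omega|}\tau\Big),\qquad\theta(\omega)=\min\Big\{2,1-\frac{\log|\omega|}{\tau^2}\Big\},\qquad\mu(\theta)=\frac\theta{\varphi(\theta)}-\frac\theta{\varphi(2)}.$$

**Lemma 10.** *We have $\big\|p/\Omega-|\omega|\big\|\to0$ and $\|\hat k_s/\Omega\|\le\Lambda_s$. Locally uniformly in $s$, $\|\Omega/\hat v_s\|$ stays bounded and $\|\hat c_s/\hat v_s-\mu(\theta)\|\to0$.*

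*Proof.* The function $(1-|\omega|)_+$ is the transform of an integrable function on $\mathbb R^2$. On $B_1$,
$$m(\omega)=m(1)-m'(1)(1-|\omega|)+\int_0^1(1-|\omega|/r)_+\,r\,m''(r)\,dr.$$
In the variable $y=1+\tau^{-2}\log|\omega|\in(-\infty,1]$, this gives the classical bound
$$\|m\|\le C\Big(\sup|m|+\int|\partial_ym|+\tau^{-2}\int|\partial_y^2m|\Big),\tag{9}$$
where $\partial_y^2m$ may be a measure. Since $\theta=2-y_+$, every $C^2$ function of $\theta\in[1,2]$ has bounded norm.

As a function of $\ell=\log|\omega|\le0$, $p/\Omega$ is increasing and convex. It converges to $e^\ell$ with two derivatives. Scheffé's lemma and (9) give the first assertion.

The function $\nu_s$ is the mean of the indicator of the disc of radius $e^{s-\tau^2+\tau Z}$. With $j(r)=2J_1(r)/r$, exponential tilting gives $\hat\nu_s=\pi e^{2s}\mathbf Ej(e^{s+\tau^2y+\tau Z})$. Put
$$j_s(x)=j(e^{s+x})-\mathbf 1\{x<0\},\qquad A(y)=\frac{g(\tau y)}{\tau\bar G(\tau y)}.$$
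Then
$$\frac{\hat\nu_s}{\pi e^{2s}\Omega}=1+A\int j_s(x)e^{xy-x^2/2\tau^2}dx,$$
$$\frac{\hat f_s}{\pi e^{2s}\Omega}=2-A+A\int j_s(x)\Big(2-y+\frac x{\tau^2}\Big)e^{xy-x^2/2\tau^2}dx .$$
The normal hazard rate is convex, with slope increasing from $0$ to $1$. Hence $A\to y_+$ uniformly, $A'\to\mathbf 1\{y>0\}$ in $L^1(-\infty,1]$, and $\int|A''|\le1$.

Fix $0<\varepsilon<\min(1,\beta-2)$. We have $|j(r)-1|\le Cr^2$ and $|j(r)|\le Cr^{-3/2}$. So on $[-\varepsilon,1]$ the two integrals converge uniformly with two $y$-derivatives as $\tau\to\infty$, with the bound $C(1+|s|)^4(1+e^{-sy})$.

On $y<-\varepsilon$ we have $\Omega\ge1/2$. Write $g(\tau y)e^{xy-x^2/2\tau^2}=g(\tau y-x/\tau)$ and use a Chernoff bound. In this range, the terms containing $A$ contribute at most $e^{-c\tau^2}(1+\int|j_s|e^{-\varepsilon x/2}dx)$ to (9).

Thus $\hat\nu_s/\Omega$ and $\hat f_s/\Omega$ have norms at most $C(1+|s|)^4(e^s+e^{(2+\varepsilon)s})$. Up to $o(1)$ in norm, locally uniformly in $s$, they equal $\pi\varkappa e^{\theta s}$ and $\theta\pi\varkappa e^{\theta s}$. Here, by Weber's integral,
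$$\varkappa=y\int_0^\infty j(r)r^{y-1}dr=\frac{2^y\,\Gamma(1+y/2)}{\Gamma(2-y/2)}>0\quad(y>0),$$
and $\varkappa=1$ for $y\le0$. Replacing $s$ by $s+T$ and averaging multiplies these limits by $\varphi(\theta)$.

Finally, $v_s-b_s$ and $c_sb_s$ have $L^1$ norms at most $C\tau p^2e^{2s}$, by Lemma 9(a). Since $\|1/\Omega\|\le C/p$, they contribute only $O(\tau pe^{2s})$. A Neumann series inverts $\hat v_s/\Omega$ and finishes the proof. ∎

#### 2) Stability of the lattice

In this part, $\Phi'$ is a simple stationary process of intensity $\lambda'\le\lambda$ with a bounded number of points per unit disc. All constants are absolute; in particular, they do not depend on that bound.

Write $\langle\Psi\rangle=\lambda'\mathbf E^0\Psi$, where $\mathbf E^0$ is the Palm expectation. The energy of a pair potential $P$ is $\mathcal E_P(\Phi')=\langle\sum_{y\ne0}P(y)\rangle$. Let $\mathsf V$ be the Voronoi cell of $0$ and $\mathsf n$ its number of sides. Mass transport and Euler's formula give
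$$\langle|\mathsf V|\rangle=1-\mathbf P\{\Phi'=\emptyset\},\qquad\langle\mathsf n-6\rangle\le0.\tag{10}$$

Fix a small $\varepsilon_0>0$. Call a point *regular* if its cell has six sides and the distances $r_i$ and successive angles $a_i$ of the six neighbours satisfy
$$\delta^2:=\sum x_i^2+\sum(a_i-\pi/3)^2\le\varepsilon_0^2,\qquad x_i=r_i^2-1.$$
The cell then has area $\sum[\frac14r_ir_{i+1}\tan\frac{a_i}2-\frac18(r_i-r_{i+1})^2\cot a_i]$. Therefore
$$\lambda|\mathsf V|=1+\tfrac16\sum x_i+\mathsf q,\qquad|\mathsf q|\le C\delta^2,\qquad\mathsf q\ge c\delta^2-C\sum x_i^2.\tag{11}$$
Set $d=\delta^2$ if $0$ is regular, and $d=|\mathsf V|+\Phi'(B_{1/2})\ge1$ otherwise. The *defect density* is
$$\mathcal D(\Phi')=\langle d\rangle+\mathbf P\{\Phi'=\emptyset\}+\lambda-\lambda'.$$
It vanishes only if $\Phi'$ is almost surely congruent to $H$.

**Lemma 11.** *There is an absolute exponent $q$ with the following property. Let $\rho\ge2$. Let $\Psi$ be a rotation-invariant function of configurations containing $0$, depending only on the points in $B_\rho$, with $|\Psi|\le M\,\Phi'(B_\rho)$. Suppose that, when the nonzero points of $H$ are moved by at most $1/100$, $\Psi$ is $C^2$ with first and second partial derivatives bounded by $M$. Then*
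$$|\langle\Psi\rangle-\lambda\Psi(H)|\le CM\rho^q\,\mathcal D(\Phi').$$
*Consequently, if $P$ is radial and $|\nabla^jP|\le M(1+|x|)^{-q-3}$ for $j\le2$, then*
$$|\mathcal E_P(\Phi')-\mathcal E_P(H)|\le CM\,\mathcal D(\Phi').\tag{12}$$

*Proof.* Call a point *good* if all points within distance $10\rho$ are regular with $\delta\le c\rho^{-2}$. A regular point is at distance at least $1/2$ from all other points. By mass transport, the points that are not good have intensity at most $C\rho^C\mathcal D$.

The same bound holds for $\langle\Phi'(B_\rho);\,0\text{ not good}\rangle$. Pairs with a regular member are counted by mass transport. Pairs of irregular points contribute at most $C\rho^2\langle\Phi'(B_{1/2});\,0\text{ irregular}\rangle$, by Cauchy–Schwarz over squares of side $1/3$. So only good points remain to be considered.

Near a good point, six almost equilateral Delaunay triangles meet at every vertex. Choose one of the six edges at $0$ as a root, and lay out the triangles one after another. This labels the points of $B_{2\rho}$ by points of $H$.

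Each point is reached through a strip of $O(\rho)$ triangles, along which edge directions are sums of angles. After a rotation, its position is therefore a smooth function of the edge lengths, with first and second derivatives at most $C\rho^C$. It lies within $C\rho^2\max\delta\le1/100$ of its label. Taylor's formula gives
$$\Psi=\Psi(H)+\sum_e m_e(\ell_e^2-1)+O\Big(M\rho^C\sum_{x\in \Phi'\cap B_{10\rho}}\delta(x)^2\Big).$$
Here $e$ runs over $O(\rho^2)$ oriented edges of $H$, $\ell_e$ is the length of the edge labelled $e$, and the $m_e$ are deterministic with $|m_e|\le CM\rho^C$. The remainder contributes $O(M\rho^C\mathcal D)$.

Average over the six roots. For fixed $e$, the map from a root at a good point to the edge labelled $e$ is injective and commutes with translations. Its image thus contains all oriented edges leaving regular points, except for a set of intensity $O(\rho^C\mathcal D)$. So $\ell_e^2-1$ contributes $\frac16\langle\sum x_i;\text{ regular}\rangle+O(\rho^C\mathcal D)$. By (10) and (11), $\langle\sum x_i;\text{ regular}\rangle=O(\mathcal D)$.

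This proves the first claim. For (12), decompose $P$ smoothly over dyadic annuli. ∎

**Lemma 12.** *Let $\mathcal E_\alpha$ be the energy of $e^{-\alpha|x|^2}$. For every $\alpha>0$,*
$$\mathcal E_\alpha(\Phi')-\mathcal E_\alpha(H)\ge-C(\lambda-\lambda')/\alpha.$$
*There is $\alpha_0$ such that, for $\alpha\in[\alpha_0,2\alpha_0]$, the left side is at least $c\,\mathcal D(\Phi')-C(\lambda-\lambda')$.*

*Proof.* Add an independent Poisson process of intensity $\lambda-\lambda'$. This raises the energy by at most $2\pi\lambda(\lambda-\lambda')/\alpha$. Tile the plane by large squares, and fill them with independent copies of the resulting process restricted to one square. By the strong law of large numbers, Theorem 3 applies to almost every pattern so obtained. Letting the side of the squares tend to infinity gives the first claim.

For the second, write $e^{-\alpha(|x|^2-1)}=P_1+P_2$ using a fixed smooth cutoff, with $P_1,P_2\ge0$, $P_2=0$ on $B_{1.2}$ and $P_1=0$ outside $B_{1.3}$. Put $\Delta=\lambda|\mathsf V|-1+(\mathsf n-6)/25$, so that $\Delta\ge\lambda|\mathsf V|-2$. We claim that, for all large $\alpha$ and with $c$ independent of $\alpha$,
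$$\sum_{y\ne0}P_1(y)+6\alpha\Delta\ge6+c\,d.\tag{13}$$
Let $r$ be the distance to the nearest neighbour, and let $\eta>0$ be small compared with $\varepsilon_0$. There are three cases.

*Case $r^2\le1-\eta$.* The sum in (13) is at least $\frac12e^{\alpha\eta}\Phi'(B_{1/2})$, which gives (13).

*Case $r^2>1-\eta$ and $0$ irregular.* The cell contains $B_{r/2}$, so $\lambda|\mathsf V|\ge r^2\mathsf n\tan(\pi/\mathsf n)/(2\sqrt3)$. For $\mathsf n\ne6$,
$$\frac{\mathsf n\tan(\pi/\mathsf n)}{2\sqrt3}-1+\frac{\mathsf n-6}{25}>0.008.$$
For $\mathsf n=6$, use compactness and the fact that the only hexagons of least area containing a disc are the circumscribed regular ones. In both cases $\Delta\ge c$ if $\eta$ is small. Hence $\Delta\ge c(1+|\mathsf V|)=c\,d$, and (13) follows.

*Case $0$ regular.* By (11), the left side of (13) is at least $6+\sum(e^{-\alpha x_i}-1+\alpha x_i)+6\alpha\mathsf q$. Each summand is at least $\frac\alpha3x_i^2\min(\alpha,1/\varepsilon_0)$. For small $\varepsilon_0$ and large $\alpha$, this absorbs the negative term in (11) and proves (13).

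Averaging (13) and using (10) gives $\mathcal E_{P_1}(\Phi')-\mathcal E_{P_1}(H)\ge c\mathcal D-C\alpha(\lambda-\lambda')$. By (12), $P_2$ costs at most $Ce^{-\alpha/3}\mathcal D$. Take $\alpha_0$ large. ∎

#### 3) Fluctuations of the density

We return to $\Phi$, which may have infinite variance. We measure its fluctuations with the convex function
$$[\![x]\!]=\sqrt{1+|x|^2}-1\asymp\min(|x|^2,|x|).$$
It is superadditive on $\mathbb R_+$, and $\min(r,r^2)[\![x]\!]\le[\![rx]\!]\le\max(r,r^2)[\![x]\!]$ for $r\ge0$.

Let $\Phi[m]$ be the convolution of $\Phi-\lambda$ with the integrable kernel whose transform is $m\hat\psi$. The *inhomogeneity* of $\Phi$ is $\mathcal I=\mathbf E[\![\Phi[\Omega]]\!]<\infty$. Jensen's inequality and stationarity give
$$\mathbf E[\![\Phi[mm']]\!]\le\max(\|m\|,\|m\|^2)\,\mathbf E[\![\Phi[m']]\!].$$
Put $U^l=k^l*(\Phi-\lambda)=(\xi,\zeta)$. For large $\tau$, Lemma 10 yields the following bounds, *with constants independent of $R$*:
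$$\mathbf E[\![U^l]\!]\le\Lambda_s\mathcal I,\qquad\mathcal I\le C\,\mathbf E[\![\xi]\!]\ \ (|s|\le1),\qquad\mathbf E[\![p\,\psi*(\Phi-\lambda)]\!]\le\frac CR\,\mathcal I.\tag{14}$$
The last bound uses $\big\||\omega|\chi(R\omega/2)\big\|\le C/R$.

Lay down an independent, uniformly shifted grid of unit squares. Call a square *crowded* if it holds more than $\tau^2$ points. Let $\Phi^b$ consist of the points in crowded squares, and let $\Phi^\circ=\Phi-\Phi^b$. Denote their intensities by $\lambda_b$ and $\lambda^\circ$. With $n_0$ the number of points in the square containing the origin, put $\mathcal B=\mathbf E\big[[\![pn_0]\!];\,n_0>\tau^2\big]$.

**Lemma 13.** *We have $\tau^2p^2\lambda_b\le C\mathcal B\le o(1)\,\mathcal I$.*

*Proof.* The first inequality holds because $[\![pn]\!]/n$ increases in $n$.

For the second, take a radial Schwartz probability density $\iota$ with $\iota(0)>0$ and spectrum in $B_{1/(2R)}$. For a large fixed $\rho$, let $h(x)=\int_1^\rho r^{-2}\iota(x/r)dr$. Then $h\ge0$, $\int h\le\rho$, and $h(x)\ge c/(1+|x|)$ on $B_{c\rho}$.

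Moreover, $|\omega|\hat h=\int_{|\omega|}^{\rho|\omega|}\hat\iota(r)dr$ is the difference of two dilates of the transform of one integrable function. By Lemma 10, for large $\tau$ we get $\mathbf E[\![p\,h*(\Phi-\lambda)]\!]\le C\mathcal I$, with $C$ independent of $\rho$.

At the origin, $h*\Phi\ge\Sigma:=c\sum n_x/(1+|x|)$, where the sum is over crowded squares with centre $x\in B_{c\rho}$ and $n_x$ points. For large $\tau$, $\Sigma\ne0$ implies $\Sigma\ge2\lambda\rho$, and hence $h*(\Phi-\lambda)\ge\Sigma/2$. Superadditivity and Campbell's formula give
$$C\mathcal I\ge\mathbf E[\![p\Sigma/2]\!]\ge c\,\mathcal B\int_{B_{c\rho}}\frac{dx}{(1+|x|)^2}\ge c\,\mathcal B\log\rho.$$
Since $\rho$ is arbitrary, the lemma follows. ∎

By Lemma 9(b), any sum of values of $k_s$ lies in the cone $\mathcal K=\{(V,W):|W|\le(C_0+1)V\}$. Choose a smooth function $\Theta=\Theta_s$ on $\mathbb R^2$ that equals $(\gamma_s-W)e^{-V}$ near $\mathcal K$. Using a fixed cutoff, we may assume that $\Theta$ and each of its derivatives are bounded by $C(1+\gamma_s)$.

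Let $U=(V_s,W_s)$ and $\bar U=(\bar V,\bar W)=\mathbf EU$. This mean is the same for all networks of intensity $\lambda$. By Remark 2 and Lemma 9(a),
$$\bar U=(\pi\lambda\varphi(2)e^{2s},0)+O(\tau p^2e^{2s}).\tag{15}$$
The next lemma shows that long-range fluctuations of any amplitude reduce coverage.

**Lemma 14.** *There is $c_1>0$, independent of $R$, such that for large $\tau$,*
$$\int w\,\mathbf E[\Theta(\bar U+U^l)-\Theta(\bar U)]\,ds\ge c_1\mathcal I.$$

*Proof.* Since $\mathbf EU^l=0$, (14) bounds the expectation by $\Lambda_s\mathcal I$ in absolute value, independently of $R$. We will show that, for each fixed $s_0$ and large $\tau$, the expectation is at least $c\gamma_se^{-\bar V}\mathbf E[\![\xi]\!]$ on $|s|\le s_0$, with $c$ absolute. By (14), the range $|s|\le1$ then contributes at least $2c_1\mathcal I$. We choose $s_0$ so that $|s|>s_0$ costs at most $c_1\mathcal I$. Below, constants may depend on $s_0$.

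*(i) The shape of $v^l$.* By Lemma 9, $v_s\ge cp|x|^{-C_0}$ on $|x|\ge1$. By (8), the ratios $k^n/v_s$ and $|x|\nabla k^n/v_s$ therefore tend to zero as $|x|\to\infty$, uniformly in $\tau$. On bounded sets, $k^l/p$ converges in $C^1$ to $(\varphi(1),1-a)e^s$ times
$$\psi*|\cdot|^{-1}(x)=\int_0^\infty\hat\psi(r)J_0(r|x|)\,dr .$$
This is positive, because $\hat\psi$ is nonincreasing and $\int_0^yJ_0>0$ for all $y>0$. Hence $v^l(x)$ is comparable to the value of $v_s$ at radius $\max(1,|x|)$, and
$$|x||\nabla v^l|\le Cv^l,\qquad|c^l|\le(C_0+1)v^l.$$
In particular, $\bar U+U^l=k^l*\Phi$ lies in $\mathcal K$.

By (7), $v_s\asymp f_s$ on $1\le|x|\le e^{\tau^2}$. With $z$ evaluated at radius $r$, we have $\int_{B_r}f_s=2\pi e^{2s}G(z-2\tau)$ and $r^2f_s(r)=e^{2s}g(z-2\tau)/\tau$. Since $G\le Cg$ on $(-\infty,1]$,
$$\int_{B_r}v^l\le C\tau r^2v^l(r)\,(1+re^{-\tau^2})^{C_0}\qquad(r\ge1).\tag{16}$$
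For $r>e^{\tau^2}$, we have used $\int v^l\le C$ and Lemma 9(b).

*(ii) Averaging over many scales hardly increases $v^l$.* Fix an integer $n$. Let $Q_0$ be the Dirac mass at the origin. For $1\le i\le n$, let $Q_i$ be the mixture of Gaussian densities with
$$\hat Q_i(\omega)=\frac n{\tau^2}\int_{(i-1)\tau^2/n}^{i\tau^2/n}\exp(-e^{2u}|\omega|^2)\,du.$$
Then $Q_i(y)\le n\tau^{-2}|y|^{-2}\exp(-|y|^2e^{-2\tau^2}/4)$, and $Q_i$ gives mass $o(1)$ to every fixed disc. We claim that
$$Q_i*v^l\le(1+o(1))\,v^l\quad\text{everywhere.}\tag{17}$$

Let $\eta\in(0,1/2)$. By (i), (8) and the monotonicity of $v_s$, there is $r_1\ge1$ such that $v^l(x')\le(1+\eta)v^l(x)$ whenever $|x'|\ge\max(|x|,r_1)$. So $v^l(x-y)\le(1+C\eta)v^l(x)$ if $|y|\le\eta|x|$ or $|y|\ge2\max(|x|,r_1)$.

The remaining $y$ contribute $o(1)v^l(x)$ to the convolution. If $|x|\le r_1$, this is because they have $Q_i$-mass $o(1)$. If $|x|>r_1$, the bound on $Q_i$ and (16) with $r=3|x|$ give $O(1/\tau)v^l(x)$. This proves (17).

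*(iii) The sign of the cross term.* Put $\xi_1=1-e^{-\xi}$ and $\xi_2=\xi-\xi_1$, so that $\xi_2\ge c[\![\xi]\!]$ with $c$ absolute. Since $\bar V+\xi=v^l*\Phi\ge0$, the field $\xi_1$ is bounded and $\xi_1^2\le C\xi_2$. From $\mathbf E\xi=\mathbf E\zeta=0$ we get
$$\mathbf E[\Theta(\bar U+U^l)-\Theta(\bar U)]=e^{-\bar V}\big((\gamma_s-\bar W)\,\mathbf E\xi_2+\mathbf E[\zeta\xi_1]\big).$$
Here $\gamma_s\ge c$ because $N>0$, and $\bar W\to0$. It remains to show that $\mathbf E[\zeta\xi_1]\ge-o(1)\mathbf E\xi_2$.

Jensen's inequality, (17) and the boundedness of $xe^{-x}$ on $\mathbb R_+$ give $Q_{i+1}*\xi_1\le\xi_1+o(1)$ pointwise. Also $\|Q_i*Q_{i+1}-Q_{i+1}\|_1\to0$, since the ratio of the two Gaussian scales tends to zero in probability. Convolving with $Q_i$ therefore gives $Q_{i+1}*\xi_1\le Q_i*\xi_1+o(1)$. As $\mu\ge0$ on $[1,2]$, the measure
$$m_0=\sum_{i=0}^{n-1}\mu(1+i/n)\,(Q_i-Q_{i+1})$$
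satisfies $m_0*\xi_1\ge-o(1)$ pointwise. It also satisfies $\hat m_0\ge0$.

Consider the function of $\theta$ that rises linearly from $0$ to $1$ on $[1+(i-1)/n,1+i/n]$ and is constant on either side. In the variable $\log|\omega|$, $\hat Q_i$ is this ramp convolved with a fixed probability density. By (9), the two differ by $o(1)$ in norm. Since $\mu(2)=0$, $\hat m_0$ is within $o(1)$ of the piecewise linear interpolant of $\mu(\theta)$.

By Lemma 10, it follows that $\zeta=m*\xi$ for a radial measure $m$ within $C/n+o(1)$ of $m_0$ in total variation. Thus
$$\mathbf E[\zeta\xi_1]=\mathbf E[\xi_1\,(m*\xi_1)]+\mathbf E[\xi_2\,(m*\xi_1)]\ge-(C/n+o(1))\,\mathbf E\xi_2 .$$
The first term is bounded using $\hat m_0\ge0$, and the second using the pointwise bound. Since $n$ is arbitrary, the proof is complete. ∎

#### 4) Proof of Theorem 4

Let $\mathcal D=\mathcal D(\Phi^\circ)$, $U^\circ=k^n*\Phi^\circ$ and $U^b=k^n*\Phi^b$. Then
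$$U=\bar U+U^\circ+U^b+U^l,$$
and the last three fields have mean zero. For $H$ we have $U^b=0$. We also have $U^l=0$, because the nonzero vectors of the dual lattice have length at least $4\pi/\sqrt3$. By (2), we need a lower bound for $\int w\,\mathbf E\Theta(U)\,ds$.

By stationarity, inside an expectation we may average the position of the user over $B_1$. The average of $|U^\circ|$ is at most $\tau^2p\Lambda_s$. Since $U^l$ is band-limited, $U^*:=\sup_{B_1}|U^l|$ is at most $C(1+|\cdot|)^{-3}*|U^l|$. Hence $\mathbf E[\![U^*]\!]\le\Lambda_s\mathcal I$.

**Step 1: removing the crowded points.** We show that
$$\int w\,\mathbf E[\Theta(U)-\Theta(U-U^b)]\,ds\ge-o(1)\mathcal I.$$
Since $\mathbf E|U^b|\le p\Lambda_s\lambda_b$, the range $s<-\tau^2$ contributes $o(p^2)\lambda_b$. This is covered by Lemma 13.

For $s\ge-\tau^2$, both components of $k_s$ are nonnegative on $B_1$. Put
$$U^+=(V^+,W^+)=(k_s\mathbf 1_{B_1})*\Phi^b,\qquad U^-=U^b-U^+,\qquad U'=(V',W')=(k_s\mathbf 1_{B_1^c})*\Phi .$$
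Let $n_b=(1+|\cdot|)^{-3}*\Phi^b$. Jensen's inequality gives $\mathbf E[\![pn_b]\!]\le C\mathcal B$. By (8),
$$|U^-|\le p\Lambda_sn_b,\qquad|U'-\bar U|\le J:=|U^l|+p\Lambda_s(\tau^2+n_b).$$

We have $U'\le U-U^+$ componentwise, and $\nabla\Theta=-(\Theta,e^{-V})$ on $\mathcal K$. The explicit form of $\Theta$ therefore gives
$$\begin{aligned}\Theta(U)-\Theta(U-U^+)&\ge-\Theta(U')_+V^+-e^{-V'}W^+\\&\ge\nabla\Theta(\bar U)\cdot U^+-C(1+\gamma_s)|U^+|\big(|\bar W|+\min(1,J)\big).\end{aligned}$$
By the mean value theorem,
$$\Theta(U-U^+)-\Theta(U-U^b)\ge\nabla\Theta(\bar U)\cdot U^--C(1+\gamma_s)|U^-|\big(|U^\circ|+\min(1,J)\big).$$
The two linear terms cancel in expectation.

The average of $|U^+|$ over $B_1$ is at most $p\Lambda_sn_b$. Using (15), we find that the expected error is at most
$$\Lambda_s\big(\mathbf E[pn_b\min(1,U^*+pn_b)]+\tau^2p^2\lambda_b\big)\le\Lambda_s(\eta\,\mathcal I+\mathcal B/\eta)$$
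for every $\eta\in(0,1)$. Here we used $x\min(1,y)\le C([\![x]\!]/\eta+\eta[\![y]\!])$ for $x,y\ge0$. Lemma 13 completes the step.

**Step 2: separating the scales.** Let $\mathsf A=\nabla^2\Theta(\bar U)$. Define the remainders $\Xi_3$ and $\Xi_2$ by
$$\Theta(\bar U+U^\circ)=\Theta(\bar U)+\nabla\Theta(\bar U)\cdot U^\circ+\tfrac12U^\circ\!\cdot\mathsf AU^\circ+\Xi_3,$$
$$\nabla\Theta(\bar U+U^\circ)=\nabla\Theta(\bar U)+\mathsf AU^\circ+\Xi_2 .$$
The function $y\mapsto\Theta(\bar U+U^\circ+y)-\Theta(\bar U+y)$ has first and second derivatives at most $C(1+\gamma_s)|U^\circ|$. Expanding it at $0$ and evaluating at $U^l$ gives
$$\begin{aligned}\mathbf E\Theta(\bar U+U^\circ+U^l)={}&\mathbf E\Theta(\bar U+U^l)+\mathbf E\big[\tfrac12U^\circ\!\cdot\mathsf AU^\circ+U^\circ\!\cdot\mathsf AU^l\big]\\&+\mathbf E\Xi_3+\mathbf E[\Xi_2\cdot U^l]+O(\tau^2p\Lambda_s\mathcal I).\end{aligned}$$

Let $\psi_1$ have transform $\chi(\omega/2)$. Put $\Upsilon=\psi_1*\Xi_2-\mathbf E_H\Xi_2$, where $\mathbf E_H$ refers to the hexagonal network. Then $\mathbf E[\Xi_2\cdot U^l]=\mathbf E[\Upsilon\cdot U^l]$, and $\Upsilon\equiv0$ for $H$. We claim that
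$$|\mathbf E\Xi_3-\mathbf E_H\Xi_3|\le M_3\mathcal D,\qquad|\Upsilon|\le M_2,\qquad\mathbf E|\Upsilon|^2\le M_2^2\,\mathcal D,\tag{18}$$
where $M_j=\tau^Cp^{5j/6}\Lambda_s$.

We have $|\Xi_j|\le C(1+\gamma_s)|U^\circ|^j$ and $3j/5<2$. By Lemma 9(a) and (8), the integral of $|\Xi_j|$ over any unit disc is at most $M_j$. This gives the middle bound.

For the other two, take a smooth radial function $\chi_1\ge0$ that is positive exactly for $|z|<0.8$. For $x\in\Phi^\circ$, put
$$\pi_x(z)=\frac{\chi_1(z-x)}{\sum_{y\in\Phi^\circ}\chi_1(z-y)}\qquad(0/0=0).$$
With probability at most $\mathcal D$, the user has no point of $\Phi^\circ$ within distance $0.8$. On that event $|\Xi_3|\le M_3$. The complementary event contributes $\langle\Psi\rangle$, where $\Psi=\int\pi_0\Xi_3$ or $\Psi=\int\pi_0|\Upsilon|^2$.

For configurations near $H$, the points other than $0$ stay at distance at least $0.1$ from the support of $\pi_0$. Differentiating in their positions thus never meets the singularity of $k^n$. For $\Upsilon$, first insert $\sum_x\pi_x=1$ in the convolution, and centre the integration variable of each term at $x$. By (8), the first two derivatives of $\Psi$ then obey the same bounds $M_3$ and $M_2^2$.

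Now multiply $k^n$ and $\psi_1$ by $\chi(\cdot/\rho)$, for $\rho=2,4,8,\dots$. By (8), the differences between consecutive truncations of $\Psi$ obey these bounds with an extra factor $\rho^{-i}$, for any $i$. Applying Lemma 11 to the first truncation and to each difference, and summing, proves (18).

It follows that
$$|\mathbf E[\Upsilon\cdot U^l]|\le CM_2\big((\mathcal D\,\mathbf E[\![U^l]\!])^{1/2}+\mathbf E[\![U^l]\!]\big).$$
Since $M_2=o(p)\Lambda_s$ and $M_3=o(p^2)\Lambda_s$, both remainder terms differ from their hexagonal values by at most $o(1)\Lambda_s(\mathcal I+p^2\mathcal D)$.

In $\mathbf E[U^\circ\!\cdot\mathsf AU^l]$, we may replace $U^l$ by $k^l*\Phi^\circ$. By Campbell's formula and the bound on $k^n*k^l$, this costs at most $\tau^2p^2\Lambda_s\lambda_b=o(1)\Lambda_s\mathcal I$. After integration in $s$, the quadratic terms become $\lambda^\circ P(0)+\mathcal E_P(\Phi^\circ)$, where
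$$P=P_0-\psi*\psi*P_0,\qquad P_0=\int w\,e^{-\bar V}\big[\tfrac12(\gamma_s-\bar W)\,v_s*v_s+v_s*c_s\big]ds .$$
As $|P(0)|\le C\tau p^2$, replacing $\lambda^\circ$ by $\lambda$ costs $o(1)\mathcal I$. Together with Step 1 and Lemma 14, this gives
$$\mathcal C(H)-\mathcal C(\Phi)\ge c_1\mathcal I+\mathcal E_P(\Phi^\circ)-\mathcal E_P(H)-o(1)(\mathcal I+p^2\mathcal D).$$

**Step 3: the pair energy.** Put $\tilde P=\lambda P/(\kappa p^2)$. The potential $P$ is built from $k^n*k^n$ and $k^n*k^l$, and the transform of $1/|x|$ is $2\pi/|\omega|$. By Lemma 9, (8), (15) and (4),
$$\tilde P\to P_\infty,\qquad\hat P_\infty=4\pi^2(1-\hat\psi^2)/|\omega|^2.$$
The convergence is uniform on each set $|x|\ge\varepsilon$, with two derivatives and any polynomial weight. To see this, split each convolution so that derivatives fall on the factor that is away from its singularity.

We also need the behaviour at the origin. Up to $O(p^2)$, $P$ is given by the formula for $P_0$ with $k_s$ replaced by $k_s\mathbf 1_{B_1}$. The term with $\bar W$ and the range $s<-\tau^2$ contribute $o(p^2)$, by Lemma 9(a). All other terms are nonnegative. Since $|x|^{-2}$ is not integrable on $B_1$, Fatou's lemma shows that $\tilde P(x)\to+\infty$ as $\tau\to\infty$ and $x\to0$ jointly.

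Take $0<\alpha_-\le\alpha_0$ and $\alpha_+\ge2\alpha_0$. The transform of $\pi\int_{\alpha_-}^\infty e^{-\alpha|x|^2}d\alpha/\alpha$ is $4\pi^2(1-e^{-|\omega|^2/4\alpha_-})/|\omega|^2$. Hence $P_\infty=P_{\rm mid}+P_{\rm short}+P_{\rm low}+P_{\rm err}$, where
$$P_{\rm mid}=\pi\int_{\alpha_-}^{\alpha_+}e^{-\alpha|x|^2}\frac{d\alpha}\alpha,\qquad P_{\rm short}=\pi\int_{\alpha_+}^\infty e^{-\alpha|x|^2}\frac{d\alpha}\alpha,$$
$$\hat P_{\rm low}=4\pi^2\,\frac{\chi e^{-|\omega|^2/4\alpha_-}-\hat\psi^2}{|\omega|^2},\qquad\hat P_{\rm err}=4\pi^2\,\frac{(1-\chi)e^{-|\omega|^2/4\alpha_-}}{|\omega|^2}.$$
We bound the excess $\mathcal E(\Phi^\circ)-\mathcal E(H)$ for three parts of $\tilde P$.

*The part $P_{\rm mid}$.* By Lemma 12, its excess is at least $c_2\mathcal D-C\lambda_b$, where $c_2>0$ is absolute.

*The part $P_{\rm rest}=\tilde P-P_{\rm mid}-P_{\rm low}$.* Let $\eta>0$. Choose $\alpha_-$ small and $\alpha_+$ large, so that $P_{\rm err}$ and $(1-\chi)P_{\rm short}$ satisfy the hypothesis of (12) with $M=\eta/2$. This choice does not depend on $R$.

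For large $\tau$ we have $P_{\rm rest}\ge-\eta$ on $B_1$. Near the origin this follows from the divergence of $\tilde P$, and elsewhere from $P_{\rm short}\ge0$. So $P_{\rm rest}\ge(1-\chi)P_{\rm rest}-\eta\chi$, with equality on $H\setminus\{0\}$. Applying (12) to this minorant shows that the excess is at least $-C\eta\mathcal D$, with $C$ absolute. Fix $\eta$ so that $C\eta\le c_2/2$.

*The part $P_{\rm low}$.* Its transform is smooth, is supported in $B_1$, and is at least $-\pi^2\hat\psi^2/\alpha_-$. The spectral measure of the centred hexagonal network vanishes on $B_1$. By the spectral representation of $\Phi^\circ$, the excess is at least
$$-\frac{\pi^2}{\alpha_-}\mathrm{Var}(\psi*\Phi^\circ)-C\lambda_b.$$
Since $p|\psi*(\Phi^\circ-\lambda^\circ)|\le1$, (14) and Lemma 13 give
$$p^2\,\mathrm{Var}(\psi*\Phi^\circ)\le C\,\mathbf E[\![p\,\psi*(\Phi-\lambda)]\!]+C\,\mathbf E[\![p\,\psi*(\Phi^b-\lambda_b)]\!]\le\Big(\frac CR+o(1)\Big)\mathcal I,$$
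with $C$ independent of $R$.

Adding the three parts, and using $p^2\lambda_b=o(1)\mathcal I$, we obtain
$$\mathcal E_P(\Phi^\circ)-\mathcal E_P(H)\ge\frac{c_2\kappa}{2\lambda}\,p^2\mathcal D-\Big(\frac C{\alpha_-R}+o(1)\Big)\mathcal I .$$
Now fix $R$ so that $C/(\alpha_-R)\le c_1/2$. For all large $\tau$, uniformly in $\Phi$ and $t$,
$$\mathcal C(H)-\mathcal C(\Phi)\ge c\,(\mathcal I+p^2\mathcal D)\ge0.\tag{19}$$

If the two coverage probabilities are equal, then $\mathcal D=0$. Thus $\lambda_b=0$, and $\Phi=\Phi^\circ$ is almost surely congruent to $H$. Conversely, any such stationary process is a mixture of uniformly shifted rotations of $H$, all of which have coverage $\mathcal C(H)$. ∎

### B. Proof of Theorem 7

Choose $R$ so large that $\hat\psi$ vanishes at the nonzero points of the duals of the period lattices involved. Then $U^l=0$ and $\mathcal I=0$. For large $\tau$, no square is crowded. So Step 1 and Lemma 14 are not needed.

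The only other use of $N>0$ was the integrability of $w\Lambda_s$. For a given period lattice, comparing the sum with the integral gives $V_s\ge\sum_i\nu_s(X_i)\ge ce^{2s}-C$. We may therefore cut $\Theta$ off just below this level. All its derivatives then gain a factor $\exp(-ce^{2s})$, which replaces $w$. Hence Steps 2 and 3 hold for $N\ge0$. This proves the last assertion of the theorem.

The expansion in Step 2 now reads
$$\mathcal C(\Phi)=\frac1{\varphi(2)}-\int w\,\Theta(\bar U)\,ds-\lambda P(0)-\mathcal E_P(\Phi)+o(p^2).$$
By Lemma 9(a), $\int|k_s|^3\le p^{5/2}\Lambda_s$. Using $b_s=1-e^{-v_s}$ and Remark 2, we get
$$\bar V=\lambda\int b_s+\frac\lambda2\int v_s^2+O(p^{5/2}\Lambda_s),\qquad\bar W=\lambda\int v_sc_s+O(p^{5/2}\Lambda_s).$$
Comparison with (3) gives $1/\varphi(2)-\int w\,\Theta(\bar U)\,ds=\mathcal C_{\rm Poi}+\lambda P_0(0)+o(p^2)$. Consequently,
$$\mathcal C(\Phi)-\mathcal C_{\rm Poi}=\lambda\,\psi*\psi*P_0(0)-\frac{\kappa p^2}\lambda\,\mathcal E_{P_\infty}(\Phi)+o(p^2).\tag{20}$$

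The first term does not depend on $\Phi$. By Poisson summation, the periodization of $P_\infty$ is $2\pi\mathsf G$. Hence $\mathcal E_{P_\infty}(\Phi)$ equals $2\pi\lambda\mathcal W(\Phi)$ plus a constant independent of $\Phi$. Since $2\pi p^2=e^{-\tau^2}/\tau^2$, this proves (6).

Finally,
$$\psi*\psi*P_0(0)=\int w\,e^{-\bar V}\int\big[\tfrac12(\gamma_s-\bar W)(v^l)^2+v^lc^l\big]dx\,ds .$$
By (8), $k^l$ differs from $k_s\mathbf 1_{B_1^c}$ by at most $p\Lambda_s$ in $L^2$. Substitute $|x|=e^{\tau u}$. By (7), Minkowski's inequality and dominated convergence,
$$|x|\,k_s(x)/p\to(\varphi(1),1-a)\,e^{s-u^2/2}\quad\text{in }L^2((0,\infty),du).$$
We have $dx=2\pi\tau|x|^2du$ and $\int_0^\infty e^{-u^2}du=\sqrt\pi/2$. So the first term of (20) is asymptotic to $\pi^{3/2}\kappa\tau p^2$, while the remaining terms are $O(p^2)$. This proves (5). ∎

## References

[1] B. Błaszczyszyn, M. K. Karray and H. P. Keeler, "Using Poisson processes to model lattice cellular networks," *Proc. IEEE INFOCOM*, 2013; arXiv:1207.7208.

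[2] T. X Brown, "Cellular performance bounds via shotgun cellular systems," *IEEE J. Sel. Areas Commun.*, vol. 18, 2000.

[3] J. G. Andrews, F. Baccelli and R. K. Ganti, "A tractable approach to coverage and rate in cellular networks," *IEEE Trans. Commun.*, vol. 59, 2011.

[4] M. Haenggi, "The mean interference-to-signal ratio and its key role in cellular and amorphous networks," arXiv:1406.2794.

[5] B. Błaszczyszyn, M. K. Karray and H. P. Keeler, "Wireless networks appear Poissonian due to strong shadowing," arXiv:1409.4739.

[6] H. P. Keeler, N. Ross and A. Xia, "When do wireless network signals appear Poisson?" arXiv:1411.3757.

[7] N. Ross and D. Schuhmacher, "Wireless network signals with moderately correlated shadowing still appear Poisson," arXiv:1606.05825.

[8] H. P. Keeler, B. Błaszczyszyn and M. K. Karray, "SINR-based k-coverage probability in cellular networks with arbitrary shadowing," arXiv:1301.6491.

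[9] S. Ghosh, N. Miyoshi and T. Shirai, "Disordered complex networks: energy optimal lattices and persistent homology," arXiv:2009.08811.

[10] H. Cohn and A. Kumar, "Universally optimal distribution of points on spheres," *J. Amer. Math. Soc.*, vol. 20, 2007.

[11] OpenAI, "Universal optimality of the triangular lattice," preprint, 23 September 2026, github.com/openai/math.

[12] M. Faulhuber and P. Petersen, "Uniqueness of the hexagonal lattice's universal optimality," arXiv:2611.06278.

[13] C. B. Muratov and T. M. Simon, "Rigidity of the Abrikosov lattice," arXiv:2612.10083.

[14] E. Sandier and S. Serfaty, "From the Ginzburg–Landau model to vortex lattice problems," *Comm. Math. Phys.*, vol. 313, 2012.

[15] M. Petrache and S. Serfaty, "Crystallization for Coulomb and Riesz interactions as a consequence of the Cohn–Kumar conjecture," *Proc. Amer. Math. Soc.*, vol. 148, 2020.

[16] L. Fejes Tóth, *Lagerungen in der Ebene, auf der Kugel und im Raum*. Springer, 1953.

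[17] F. Theil, "A proof of crystallization in two dimensions," *Comm. Math. Phys.*, vol. 262, 2006.

[18] D. P. Bourne, M. A. Peletier and F. Theil, "Optimality of the triangular lattice for a particle system with Wasserstein interaction," arXiv:1212.6973.
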